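\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\inth}{\int_{\mathrm h(P)}}
\newcommand{\intv}{\int_{\mathrm v(P)}}

\begin{document}

\title[Poiseuille flow of nematic liquid crystals]
{Poiseuille flow of nematic liquid crystals:\\ a short proof of global existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Huang and Liu on global H\"older continuous weak solutions for the Poiseuille flow of the full Ericksen--Leslie model, in which a heat equation is coupled to a quasilinear wave equation. In square-root variables the wave equation becomes a cubic system of Dirac type, which is controlled by Green's formula on triangles. The coupling is handled by a time delay and the Arzel\`a--Ascoli theorem. This replaces two applications of Schauder's theorem and a uniqueness theory for characteristics. The proof yields one solution for all positive times, and it needs neither H\"older continuity of the initial flux nor pointwise decay of the initial gradients. The same variables also exhibit the formation of cusp singularities.
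\end{abstract}

\maketitle

\section{Introduction}

This paper concerns global weak solutions of the system
\begin{equation}\label{sys}
\begin{split}
u_t&=(u_x+\theta_t)_x,\\
\theta_{tt}+2\theta_t&=c(\theta)(c(\theta)\theta_x)_x-u_x
\end{split}
\end{equation}
on the real line, with data
\begin{equation}\label{data}
u(\cdot,0)=u_0\in H^1(\R),\qquad \theta(\cdot,0)=\theta_0\in H^1(\R),\qquad
\theta_t(\cdot,0)=\theta_1\in L^2(\R).
\end{equation}
The only further condition on the data is
\begin{equation}\label{J0}
J_0:=u_0'+\theta_1\in L^\infty(\R).
\end{equation}
The wave speed $c$ is of class $C^2$, and
\begin{equation}\label{condc}
0<C_L\le c\le C_U<\infty,\qquad |c'|\le C_1 .
\end{equation}

System \eqref{sys} comes from the Ericksen--Leslie equations for a nematic with velocity $(0,0,u)$ and director $(\sin\theta,0,\cos\theta)$, for one choice of the material constants. Chen, Huang and Liu \cite{CHL} derived it, showed that gradients can blow up in finite time, and proved that global weak solutions nevertheless exist. Our purpose is to give a simpler proof of their existence theorem.

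\subsection{Earlier results}

\subsubsection{On the variational wave equation}
Without damping and without $u$, the second equation in \eqref{sys} is the variational wave equation. Glassey, Hunter and Zheng \cite{GHZ} found solutions whose gradients blow up. Zhang and Zheng \cite{ZZ} constructed weak solutions under a monotonicity condition on $c$, which \eqref{condc} does not provide. For general $c$, Bressan and Zheng \cite{BZ} constructed conservative solutions from a semilinear system in characteristic coordinates; see also Holden and Raynaud \cite{HR}. Uniqueness of those solutions is proved in \cite{BCZ}.

\subsubsection{On the coupled system}
The basic discovery of \cite{CHL} is that the flux density $J=u_x+\theta_t$ stays bounded when its two terms blow up. For a prescribed H\"older continuous $J$, the wave equation is solved there by Schauder's theorem in the coordinates of \cite{BZ}, with a separate treatment of the far field. The uniqueness theory of \cite{BCZ} is then adapted to make the solution depend continuously on $J$. A second application of Schauder's theorem, based on H\"older estimates for heat potentials, gives a local solution of \eqref{sys}. This solution is continued with the help of the energy inequality. The extensions to general coefficients \cite{CLS} and to bounded intervals \cite{CHZ} also combine the semilinear system with a Schauder argument for $J$.

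\subsection{Main results}
Write $\Omega=\R\times[0,\infty)$ and $\Omega_T=\R\times[0,T]$, and set
\[
E(t)=\int_\R\big(\theta_t^2+c^2(\theta)\theta_x^2\big)\,dx,\qquad
\cE(t)=\frac12E(t)+\frac12\int_\R u^2\,dx .
\]
The values $E(0)$ and $\cE(0)$ are computed from the data.

\smallskip
\paragraph{\underline{\bf Global existence of weak solutions}}
Fix a primitive $v_0$ of $u_0$ and let
\begin{equation}\label{defv}
v(x,t)=v_0(x)+\int_{-\infty}^x\big(u(y,t)-u_0(y)\big)\,dy ,
\end{equation}
the integral being improper. If $\int_{-\infty}^xu_0\,dy$ converges, we take it as $v_0(x)$, and then $v=\int_{-\infty}^xu\,dy$ as in \cite{CHL}. Formula \eqref{defv} also covers the data \eqref{data} for which that integral diverges. We use the notion of solution of \cite[Definition 1.1]{CHL}.

\begin{definition}\label{def}
A pair $(u,\theta)$ is a weak solution of \eqref{sys}--\eqref{data} on $\Omega_T$ if the following hold.
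\begin{itemize}
\item[(i)] We have $v_x=u$ pointwise, $v_t\in L^2\cap L^\infty(\Omega_T)$, $v_t=v_{xx}+\theta_t$ in $L^2(\Omega_T)$, and
\[
u\in L^2(0,T;H^1)\cap L^\infty(0,T;H^1_{loc})\cap L^\infty(\Omega_T),\qquad u_t\in L^2(0,T;H^{-1}).
\]
For every $\phi\in C_c^\infty(\R\times(0,T))$,
\[
\iint\big(\theta_t\phi_t-(c(\theta)\phi)_x\,c(\theta)\theta_x-\theta_t\phi-v_t\phi\big)\,dx\,dt=0 .
\]
\item[(ii)] The data $u_0$ and $\theta_0$ are attained pointwise, and $\theta_1$ is attained in $L^p_{loc}$ for $1\le p<2$.
\end{itemize}
\end{definition}

\begin{thm}\label{main}
Assume \eqref{data}--\eqref{condc}. There is a pair $(u,\theta)$ on $\Omega$ that is a weak solution on every $\Omega_T$ and has the following properties.
\begin{itemize}
\item[(i)] For every $t>0$ the energy $\cE(t)$ is well defined, and
\[
\cE(t)\le\cE(0)-\iint_{\Omega_t}\big(v_t^2+\theta_t^2\big).
\]
\item[(ii)] $\theta$ is H\"older continuous on $\Omega$ with exponent $1/2$ in $x$ and $t$.
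\item[(iii)] For every $t$, $u(\cdot,t)$ belongs to $H^1(\R)$, and so is H\"older continuous with exponent $1/2$.
\end{itemize}
Moreover, $\theta_t(\cdot,t)\to\theta_1$ in $L^2(\R)$ as $t\to0^+$.
\end{thm}

This contains \cite[Theorem 2]{CHL}. That theorem assumes in addition that $J_0\in C^\alpha$ and that $\theta_1,\theta_0',u_0'$ tend to zero at infinity, and its solution may depend on $T$. As in \cite{CHL}, uniqueness is not asserted.

\smallskip
\paragraph{\underline{\bf Finite time singularity formation}}
The construction also gives the blowup found in \cite[Theorem 1]{CHL}, whose data satisfy the hypotheses below. Theorem \ref{main} applies to these data after $\theta$ is shifted by the constant $\theta^*$.

\begin{thm}\label{sing}
Let $c'(\theta^*)>0$, and let $\varphi\in C^1(\R)$ vanish outside $(-1,1)$ and satisfy $-c'(\theta^*)\varphi'(0)>16$. Take
\[
\theta_0(x)=\theta^*+\e\varphi(x/\e),\qquad \theta_1=(\e-c(\theta_0))\theta_0' ,
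\]
and let $u_0\in C^1$ be supported in $[-1,3]$ with $|u_0'-c(\theta_0)\theta_0'|\le C_2\e$, where $C_2$ is fixed. For small $\e>0$, the solution constructed in the proof of Theorem \ref{main} has the following property. There are $t_*\in(0,1)$ and $x_*\in\R$ such that $\theta_t,\theta_x,u_x$ are continuous on $\R\times[0,t_*)$, and
\[
\theta_t\to+\infty,\qquad\theta_x\to-\infty,\qquad u_x\to-\infty\qquad\text{as }(x,t)\to(x_*,t_*^-).
\]
\end{thm}

Section \ref{ideas} explains the method and its sources. Section \ref{flux} treats the heat equation, and Section \ref{cubic} treats the cubic system. Theorem \ref{main} is proved in Section \ref{global}. Section \ref{blowup}, which is not needed for Theorem \ref{main}, proves Theorem \ref{sing}. No result of the papers cited above is used in the proofs.

Throughout, $\|\cdot\|$ is the norm of $L^2(\R)$. Unless stated otherwise, $C$ depends only on the constants in \eqref{condc}, and $C_T$ may also depend on $T$.

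\section{Main ideas of the proof}\label{ideas}

In terms of $v$, system \eqref{sys} consists of the heat equation $v_t=v_{xx}+\theta_t$, the forced wave equation
\begin{equation}\label{wave}
\theta_{tt}+\theta_t+f=c(\theta)(c(\theta)\theta_x)_x ,
\end{equation}
and the relation $f=J:=v_t$. From \cite{CHL} we take this splitting, the use of \eqref{wave} to eliminate $\theta_{tt}$ from the equation for $J$, and the use of the damping to absorb $f$.

\subsection{Square-root variables}
The following computation is motivation only. For a smooth solution of \eqref{wave}, put
\[
R=\theta_t+c\theta_x,\qquad S=\theta_t-c\theta_x,\qquad \kappa=\frac{c'}{4c}.
\]
As in \cite{BZ}, choose coordinates $X,Y$ that are constant along backward and forward characteristics respectively, so that $x_X=ct_X$ and $x_Y=-ct_Y$. The identity $x_{XY}=x_{YX}$ and equation \eqref{wave} give
\[
t_{XY}=-2\kappa(R+S)\,t_Xt_Y,\qquad
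R_Y=\big[\kappa(R^2-S^2)-\tfrac12(R+S)-f\big]\,t_Y ,
\]
and there is a symmetric equation for $S_X$. We use as unknowns the vectors
\[
a=(a_1,a_2)=\sqrt{t_X}\,(1,R),\qquad b=(b_1,b_2)=\sqrt{t_Y}\,(1,S).
\]
The Riccati terms then cancel, and $a,b$ satisfy the cubic system \eqref{dirac} below. A blowup of $R$ or $S$ is simply a zero of $a_1$ or $b_1$.

The unknowns of \cite{BZ,CHL} are, up to normalization, the polar coordinates of $a$ and $b$. In Cartesian form every identity we need is a short polynomial computation. Square roots of Jacobians were used earlier for the Hunter--Saxton equation by Lenells \cite{Len} and for the Camassa--Holm equation by Lee \cite{Lee}. Our pointwise bound, obtained from a balance law on triangles and Gronwall's inequality, follows \cite{BZ}. It is also close to Delgado's argument for the Thirring model \cite{Del}.

\subsection{A time delay}
We first take for $f$ a smoothed and delayed copy of $J$, in the manner of Tonelli's proof of Peano's theorem. The force is then Lipschitz and is determined by the past, so Picard iteration suffices. The delayed problem keeps the energy bound of \eqref{sys}, which makes the fluxes equicontinuous. The delay is removed by the Arzel\`a--Ascoli theorem.

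\section{Estimates on the flux density $J=v_t$}\label{flux}

Let $\theta_t\in L^2(\Omega_T)$ be given. By the Fourier transform in $x$, the problem
\[
w_t=w_{xx}+\theta_t+u_0',\qquad w(\cdot,0)=0,
\]
has a unique solution $w\in C([0,T];H^1)$ with $w_t,w_{xx}\in L^2(\Omega_T)$. The map $\theta_t\mapsto w_t$ is affine and continuous on $L^2(\Omega_T)$. Set
\begin{equation}\label{uvJ}
v=v_0+w,\qquad u=u_0+w_x,\qquad J=w_t .
\end{equation}
We call $J$ the \emph{flux of $\theta$}. Since $w(\cdot,t)\in H^1$ vanishes at $-\infty$, formula \eqref{defv} holds. Also $v_t=J=u_x+\theta_t$ and $u_t=J_x$, so $u\in L^2(0,T;H^1)$ and $u_t\in L^2(0,T;H^{-1})$. Pairing $u_t=J_x$ with $u$ gives, for every $t$,
\begin{equation}\label{heatE}
\|u(t)\|^2+2\iint_{\Omega_t}\big(J^2-J\theta_t\big)=\|u_0\|^2 .
\end{equation}

Let $\Gamma(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t}$ be the heat kernel.

\begin{lemma}\label{lemJ}
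Suppose that $\theta_t(t)=\theta_1+\int_0^t(\sigma-f)\,ds$ in $H^{-1}(\R)$, where
\[
\|\sigma\|_{L^\infty(0,T;H^{-1})}+\|f\|_{L^2(\Omega_T)}\le M .
\]
Then $J(t)=\Gamma(t)*J_0+I(t)$, where $\|I(t)\|+\|I(t)\|_{L^\infty}\le C_TM$ for $0\le t\le T$. Moreover, $I$ has a modulus of continuity on $\Omega_T$ that depends only on $M$ and $T$.
\end{lemma}

\begin{proof}
We have $w(t)=\int_0^t\Gamma(s)*g(t-s)\,ds$ with $g=\theta_t+u_0'$. As a function with values in $H^{-1}$, $g$ is absolutely continuous, with $g(0)=J_0$ and $g'=\sigma-f$. Differentiation in $t$ gives the decomposition, with
\[
I(x,t)=\int_0^T\big\langle\sigma(s)-f(s),\ \Gamma_T(x-\cdot,t-s)\big\rangle\,ds .
\]
Here $\Gamma_T=\Gamma$ for $0<t\le T$, and $\Gamma_T=0$ for other $t$. The norms $\|\Gamma(t)\|$ and $\|\Gamma_x(t)\|$ are multiples of $t^{-1/4}$ and $t^{-3/4}$, so $\Gamma_T$ belongs to $\mathcal X=L^1(\R;H^1(\R))\cap L^2(\R^2)$. Hence
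\[
|I|\le M\|\Gamma_T\|_{\mathcal X},\qquad
|I(x+y,t+r)-I(x,t)|\le M\|\Gamma_T(\cdot+y,\cdot+r)-\Gamma_T\|_{\mathcal X}.
\]
The last norm tends to zero with $(y,r)$, because translation is continuous in $\mathcal X$. Finally, convolution with $\Gamma(s)$ maps $H^{-1}$ to $L^2$ with norm at most $C(1+s^{-1/2})$. This gives the bound on $\|I(t)\|$.
\end{proof}

\section{A cubic system in characteristic coordinates}\label{cubic}

We call a Borel function $f$ on $\Omega$ \emph{admissible} if it is bounded and square integrable on every $\Omega_T$. Let
\[
Q=\{(X,Y):X+Y\ge0\},\qquad Q_\tau=\{(X,Y):0\le X+Y\le\tau\}.
\]

\subsection{The system and its data}
For admissible $f$ we seek $a,b:Q\to\R^2$ and $\Theta,x,t:Q\to\R$ such that
\begin{equation}\label{dirac}
\begin{gathered}
a_Y=Nb,\qquad b_X=Na,\qquad N=\begin{pmatrix}-\kappa m&0\\F&-\kappa m\end{pmatrix},\\
\Theta_Y=b_1b_2,\qquad t_Y=b_1^2,\qquad x_Y=-cb_1^2 .
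\end{gathered}
\end{equation}
Here $c$ and $\kappa=c'/(4c)$ are evaluated at $\Theta$, $f$ is evaluated at $\Phi:=(x,t)$, and
\[
m=a_1b_2+a_2b_1,\qquad F=-\tfrac12m-fa_1b_1 .
\]

To assign the data, take finite Borel representatives of $R_0=\theta_1+c(\theta_0)\theta_0'$ and $S_0=\theta_1-c(\theta_0)\theta_0'$, and put $\rho=1+R_0^2+S_0^2$. Let $x_0(s)$ be the inverse of $s=\int_0^x\rho\,dy$. It is an increasing, $1$-Lipschitz homeomorphism of $\R$. At the point $(s,-s)$ we prescribe
\begin{equation}\label{bdata}
x=x_0(s),\qquad t=0,\qquad \Theta=\theta_0,\qquad
a=\frac{(1,R_0)}{\sqrt{2c\rho}},\qquad b=\frac{(1,S_0)}{\sqrt{2c\rho}},
\end{equation}
with the right sides evaluated at $x_0(s)$. On this line $c(|a|^2+|b|^2)\le1$ and $a_1=b_1$. Since $ds=\rho\,dx$, we also have there
\begin{equation}\label{base}
\begin{aligned}
c(a_1^2+b_1^2)\,ds&=dx,&\qquad (a_1a_2-b_1b_2)\,ds&=\theta_0'\,dx,\\
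c(a_1a_2+b_1b_2)\,ds&=\theta_1\,dx,& c(a_2^2+b_2^2)\,ds&=(\theta_1^2+c^2\theta_0'^2)\,dx .
\end{aligned}
\end{equation}

A \emph{solution} consists of Borel functions, with $a,b$ bounded on every strip $Q_\tau$, that satisfy \eqref{dirac}--\eqref{bdata} in integrated form on every horizontal or vertical line.

For $P=(X,Y)\in Q$, let $\Delta_P=\{(X',Y')\in Q:X'\le X,\ Y'\le Y\}$. Let $\mathrm h(P)$ and $\mathrm v(P)$ be the horizontal and vertical sides of this triangle. Suppose that $p,q$ are bounded Borel functions on $\Delta_P$, with $p$ uniformly Lipschitz in $Y$ and $q$ uniformly Lipschitz in $X$. Fubini's theorem gives Green's formula
\begin{equation}\label{green}
\inth p\,dX+\intv q\,dY=\int_{-Y}^X(p+q)(s,-s)\,ds+\iint_{\Delta_P}(p_Y+q_X).
\end{equation}

\subsection{Balance laws and a priori bounds}
Consider a solution on a strip $Q_\tau$. Directly from \eqref{dirac},
\begin{equation}\label{closed}
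(a_1^2)_Y=(b_1^2)_X=-2\kappa ma_1b_1,\qquad
(a_1a_2)_Y=(b_1b_2)_X=Fa_1b_1-\kappa m^2 .
\end{equation}
Apply \eqref{green} to $(p,q)=(a_1^2,-b_1^2)$ and to $(p,q)=(a_1a_2,-b_1b_2)$, and use \eqref{base}. This gives
\[
t(P)=\inth a_1^2\,dX,\qquad \Theta(P)=\theta_0(x_0(-Y))+\inth a_1a_2\,dX .
\]
Therefore $c_X=4\kappa c\,a_1a_2$, while $c_Y=4\kappa c\,b_1b_2$ by \eqref{dirac}. It follows that
\begin{align}
(ca_1^2)_Y+(cb_1^2)_X&=4\kappa c\,a_1b_1m-4\kappa c\,ma_1b_1=0,\label{mass}\\
(ca_2^2)_Y+(cb_2^2)_X&=4\kappa c\,a_2b_2m+2cFm-4\kappa c\,ma_2b_2
=cf^2a_1^2b_1^2-c(m+fa_1b_1)^2 .\label{energy}
\end{align}
By \eqref{green} and \eqref{mass}, $x(P)=x_0(-Y)+\inth ca_1^2\,dX$. Thus $\Theta,x,t$ are Lipschitz on $Q_\tau$, and
\begin{equation}\label{Xder}
\Theta_X=a_1a_2,\qquad t_X=a_1^2,\qquad x_X=ca_1^2 .
\end{equation}
In particular $t$ is nondecreasing in both variables. Comparing the equations for $x$ and $t$ gives
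\begin{equation}\label{cone}
C_Lt\le x_0(X)-x\le C_Ut,\qquad C_Lt\le x-x_0(-Y)\le C_Ut .
\end{equation}
Adding these shows that $t\le\tau/(2C_L)$ on $Q_\tau$.

\begin{lemma}\label{bound}
If $|f|\le K$ on $\Omega_{\tau/(2C_L)}$, then every solution on $Q_\tau$ has $|a|+|b|$ bounded by a constant that depends only on $\tau$, $K$ and the constants in \eqref{condc}.
\end{lemma}

\begin{proof}
Take $(p,q)=e^{-K^2t}(c|a|^2,c|b|^2)$. By \eqref{mass} and \eqref{energy},
\[
p_Y+q_X\le K^2ce^{-K^2t}\big(a_1^2b_1^2-|a|^2b_1^2-|b|^2a_1^2\big)\le0 .
\]
Hence \eqref{green} gives, for every $P\in Q_\tau$,
\[
\inth|a|^2\,dX+\intv|b|^2\,dY\le C_L^{-1}\tau\,e^{K^2\tau/(2C_L)} .
\]
Since $|a_Y|\le C(1+K)|b|^2|a|$ and $|b_X|\le C(1+K)|a|^2|b|$, Gronwall's inequality along $\mathrm v(P)$ and $\mathrm h(P)$ completes the proof.
\end{proof}

\begin{lemma}\label{picard}
If $f$ is admissible, bounded and Lipschitz on $\Omega$, then \eqref{dirac}--\eqref{bdata} has a solution on $Q$. On each triangle $\Delta_P$ the solution is unique.
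\end{lemma}

\begin{proof}
The right sides of \eqref{dirac} are Lipschitz on bounded sets as functions of $(a,b,\Theta,t,x-x_0(X))$, uniformly in $X$. Picard iteration among bounded Borel functions with $t\ge0$ therefore solves the integral equations on a strip whose width depends only on a bound for these unknowns on its lower edge. Lemma \ref{bound} bounds $a$ and $b$, and hence the other unknowns, on every finite strip. So the solution continues to all of $Q$. Uniqueness on $\Delta_P$ follows from Gronwall's inequality in the variable $X+Y$.
\end{proof}

\section{Global existence and energy decay}\label{global}

\subsection{The wave equation with a given force}
We use the area formula in the following form \cite[Section 3.3]{EG}. If $\Phi:Q\to\R^2$ is locally Lipschitz and $h\ge0$ is measurable, then
\begin{equation}\label{area}
\iint_Qh\,|\det\nabla\Phi|\,dX\,dY=\iint_{\R^2}\ \sum_{P\in\Phi^{-1}(x,t)}h(P)\,dx\,dt .
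\end{equation}

\begin{prop}\label{propwave}
Let $f$ be admissible, and suppose that \eqref{dirac}--\eqref{bdata} has a solution on $Q$. Then $\Phi$ maps $Q$ onto $\Omega$, and $\Theta=\theta\circ\Phi$ for a continuous function $\theta$ with $\theta(\cdot,0)=\theta_0$. For every $t\ge0$,
\begin{gather}
E(t)+2\iint_{\Omega_t}\big(\theta_t^2+f\theta_t\big)\le E(0),\label{waveE}\\
\theta_t(t)=\theta_1+\int_0^t(\sigma-f)\,ds\quad\text{in }H^{-1},\qquad
\sigma:=(c^2\theta_x)_x-cc'\theta_x^2-\theta_t .\label{waveH}
\end{gather}
Moreover, $\theta_t(t)\to\theta_1$ in $L^2$ as $t\to0^+$. If $E\le A^2$ on $[0,T]$, then $\|\sigma\|_{L^\infty(0,T;H^{-1})}\le C(A+A^2)$ and
\begin{equation}\label{holder}
|\theta(x,t)-\theta(x',t')|\le CA\big(|x-x'|^{1/2}+|t-t'|^{1/2}\big)\qquad\text{on }\Omega_T .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. Change of variables.}
By \eqref{cone}, the map $\Phi:Q\to\Omega$ is proper, that is, preimages of compact sets are compact. Its Jacobian is $D=2ca_1^2b_1^2$. Let $G=\{D>0\}$.

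For $\phi\in C_c^\infty(\R^2)$, the function $\phi\circ\Phi$ has compact support in $Q$. Apply \eqref{green} to $(p,q)\,\phi\circ\Phi$ on a large triangle. With $\phi$ and its derivatives evaluated at $\Phi$, we get
\begin{equation}\label{ibp}
\iint_Q\Big[pb_1^2(\phi_t-c\phi_x)+qa_1^2(\phi_t+c\phi_x)+(p_Y+q_X)\phi\Big]
=-\int_\R\big[(p+q)\phi\big](s,-s)\,ds .
\end{equation}
For $(p,q)=(ca_1^2,cb_1^2)$, by \eqref{mass} and \eqref{base}, this reads
\[
\iint_Q\phi_t(\Phi)\,D\,dX\,dY=-\int_\R\phi(x,0)\,dx=\iint_\Omega\phi_t\,dx\,dt .
\]
Every test function agrees on $\Omega$ with some $\phi_t$. So $\Phi$ carries the measure $D\,dX\,dY$ to Lebesgue measure on $\Omega$. By \eqref{area}, almost every point of $\Omega$ has exactly one preimage. Taking $h=\mathbf 1_{Q\setminus G}$ in \eqref{area} shows that for almost every point this preimage lies in $G$. Since $\Phi(Q)$ is closed, it is all of $\Omega$. We may now regard
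\[
R=a_2/a_1,\qquad S=b_2/b_1
\]
as measurable functions of $(x,t)$, defined almost everywhere, and substitute $dx\,dt=D\,dX\,dY$ in integrals over $G$.

\smallskip
\emph{Step 2. The function $\theta$.}
Suppose that $\Phi(X,Y)=\Phi(X',Y')$ with $X\le X'$. Join the two points by a horizontal and a vertical segment meeting at $(X',Y)\in Q$. Along this path $t$ is nondecreasing if $Y\le Y'$, and $x$ is nondecreasing if $Y>Y'$. In either case $a_1=0$ a.e.\ on the first segment and $b_1=0$ a.e.\ on the second. Hence $\Theta$ is constant on the path. So $\Theta=\theta\circ\Phi$ defines a function $\theta$ on $\Omega$, which is continuous because $\Phi$ is proper. Clearly $\theta(\cdot,0)=\theta_0$.

Now use \eqref{ibp} with $\phi$ supported in $\{t>0\}$. For $(p,q)=\Theta\,(ca_1^2,cb_1^2)$ and $(p,q)=\Theta\,(-a_1^2,b_1^2)$, the divergence $p_Y+q_X$ equals $ca_1b_1m$ and $a_1b_1(a_2b_1-a_1b_2)$ respectively. Both vanish off $G$. We obtain, in the sense of distributions,
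\begin{equation}\label{RS}
\theta_t=\frac{R+S}2,\qquad \theta_x=\frac{R-S}{2c}.
\end{equation}
These functions are locally square integrable, because $R^2D$ and $S^2D$ are locally bounded on $G$.

\smallskip
\emph{Step 3. The equation.}
Take $(p,q)=(ca_1a_2,cb_1b_2)$ in \eqref{ibp}. The first two terms of the integrand vanish off $G$, and on $G$ their sum is $D(\theta_t\phi_t-c^2\theta_x\phi_x)$. By \eqref{closed},
\[
p_Y+q_X=2cFa_1b_1-2c\kappa(a_2b_1-a_1b_2)^2 .
\]
On $G$ this equals $-D(\theta_t+f+cc'\theta_x^2)$.

Off $G$ it vanishes almost everywhere. Indeed, the derivative of a Lipschitz function of one variable vanishes a.e.\ on the zero set of the function. So $0=(a_1)_Y=-\kappa a_2b_1^2$ a.e.\ on $\{a_1=0\}$, and likewise $\kappa b_2a_1^2=0$ a.e.\ on $\{b_1=0\}$. Using \eqref{base} for the boundary term, we conclude that
\begin{equation}\label{weak}
\iint_\Omega\Big[\theta_t\phi_t-c^2\theta_x\phi_x-\big(cc'\theta_x^2+\theta_t+f\big)\phi\Big]dx\,dt
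+\int_\R\theta_1\phi(x,0)\,dx=0 .
\end{equation}

\smallskip
\emph{Step 4. The energy.}
Let $\psi\ge0$ be smooth and nonincreasing on $[0,\infty)$, with $\psi(0)=1$. Apply \eqref{green} to $\psi(t)(ca_2^2,cb_2^2)$. By \eqref{energy} and \eqref{base},
\begin{multline}\label{psi}
\inth\psi ca_2^2\,dX+\intv\psi cb_2^2\,dY
+\iint_{\Delta_P}c\Big[-\psi'\,(a_2^2b_1^2+a_1^2b_2^2)+\psi\,(m+fa_1b_1)^2\Big]\\
\le E(0)+\frac12\iint_\Omega\psi f^2\,dx\,dt .
\end{multline}
All terms on the left are nonnegative. Keep only the integral over $G\cap\Delta_P$, and let $\Delta_P$ increase to $Q$. This gives
\[
-\int_0^\infty\psi'E\,dt+\frac12\iint_\Omega\psi\,(2\theta_t+f)^2\le E(0)+\frac12\iint_\Omega\psi f^2 .
\]
Letting $\psi$ tend to $\mathbf 1_{[0,t]}$ yields \eqref{waveE} for a.e.\ $t$. It also shows that $E$ is essentially bounded on bounded intervals.

Since $L^1(\R)\subset H^{-1}(\R)$, we have $\|\sigma\|_{H^{-1}}\le C(E^{1/2}+E)$. Thus \eqref{weak} gives \eqref{waveH}, and $t\mapsto\theta_t(t)$ has a representative that is weakly continuous in $L^2$. The map $t\mapsto c(\theta)\theta_x$ is weakly continuous as well, being the $x$-derivative of a continuous function and essentially bounded in $L^2$. By weak lower semicontinuity, \eqref{waveE} holds for every $t$.

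In particular $\limsup_{t\to0^+}E(t)\le E(0)$, so the weak convergence of $(\theta_t,c\theta_x)$ as $t\to0^+$ is strong. Finally, \eqref{holder} follows from $\|\theta_x(t)\|\le A/C_L$, from $\|\theta(t)-\theta(t')\|\le A|t-t'|$, and from the inequality
\begin{equation}\label{agmon}
\|g\|_{L^\infty}^2\le\|g\|\,\|g'\|,\qquad g\in H^1(\R),
\end{equation}
applied to $g=\theta(t)-\theta(t')$.
\end{proof}

\subsection{The delayed problem}
Let $f$ be admissible, bounded and Lipschitz. Lemma \ref{picard} and Proposition \ref{propwave} produce a function $\theta$, and we denote its flux by $\cM(f)$.

The restriction of $\cM(f)$ to $\Omega_T$ depends only on the restriction of $f$ to $\Omega_T$. Indeed, if $t(P)\le T$, then $t\le T$ on $\Delta_P$. By uniqueness on $\Delta_P$, changing $f$ after time $T$ changes neither $\Phi(P)$ nor $\Theta(P)$. So it changes neither $\theta$ nor its flux on $\Omega_T$.

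Fix $\eta\in C_c^\infty(\R\times(1,2))$ with $\eta\ge0$ and $\iint\eta=1$, and let $\eta_n(x,t)=n^2\eta(nx,nt)$. For each integer $n\ge1$ define
\[
f^0=0,\qquad f^{k+1}=\eta_n*\big(\mathbf 1_{\Omega_n}\cM(f^k)\big).
\]
Each $f^k$ is bounded, Lipschitz and square integrable, and vanishes for $t\le1/n$ and for $t\ge n+2$. The values of $f^{k+1}$ on $\Omega_{T+1/n}$ depend only on those of $f^k$ on $\Omega_T$. By induction, $f^{k+1}=f^k$ on $\Omega_{(k+1)/n}$. So the sequence becomes constant after finitely many steps, and its final value $f_n$ satisfies
\begin{equation}\label{delay}
f_n=\eta_n*\big(\mathbf 1_{\Omega_n}J_n\big),\qquad J_n=\cM(f_n).
\end{equation}
We give the subscript $n$ to all quantities associated with $f_n$.

Since $\eta_n$ is supported in $\{t>0\}$, Young's inequality gives
\begin{equation}\label{young}
\|f_n\|_{L^r(\Omega_t)}\le\|J_n\|_{L^r(\Omega_t)},\qquad r=2,\infty .
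\end{equation}
From \eqref{waveE} and \eqref{heatE}, by the inequality $2|yz|\le y^2+z^2$,
\[
E_n(t)+\iint_{\Omega_t}(\partial_t\theta_n)^2\le E(0)+\iint_{\Omega_t}f_n^2,\qquad
\iint_{\Omega_t}J_n^2\le\|u_0\|^2+\iint_{\Omega_t}(\partial_t\theta_n)^2 .
\]
Together with \eqref{young}, these imply
\begin{equation}\label{unifE}
E_n(t)\le2\cE(0),\qquad \|J_n\|_{L^2(\Omega_T)}^2\le2(1+T)\cE(0).
\end{equation}
Hence Lemma \ref{lemJ} applies with $M=C_T(\cE(0)^{1/2}+\cE(0))$. The functions $J_n$ are therefore equicontinuous on compact subsets of $\{t>0\}$, and
\begin{equation}\label{unifJ}
|f_n|,\ |J_n|\le\|J_0\|_{L^\infty}+C_T\big(\cE(0)^{1/2}+\cE(0)\big)\qquad\text{on }\Omega_T .
\end{equation}

\subsection{Removing the delay}
By \eqref{unifJ} and Lemma \ref{bound}, $a_n$ and $b_n$ are bounded on each strip $Q_\tau$, uniformly in $n$. Hence $\Theta_n$ and $\Phi_n$ are uniformly Lipschitz there. By the Arzel\`a--Ascoli theorem, along a subsequence,
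\[
J_n\to J\ \text{ locally uniformly in }\{t>0\},\qquad
(\Theta_n,\Phi_n)\to(\Theta,\Phi)\ \text{ locally uniformly in }Q .
\]
The function $J$, extended by zero to $t=0$, is admissible. By \eqref{delay}, also $f_n\to J$ locally uniformly in $\{t>0\}$. By \eqref{cone}, $2C_Ut_n\ge x_0(X)-x_0(-Y)>0$ in the interior of $Q$. So $f_n(\Phi_n)\to J(\Phi)$ locally uniformly in that interior.

Fix a triangle $\Delta=\Delta_P$ and two indices $n,k$, and set
\begin{align*}
d(r)&=\sup_{\Delta\cap Q_r}\big(|a_n-a_k|+|b_n-b_k|\big),\\
e(r)&=\max_{\Delta\cap\{X+Y=r\}}\big(|\Theta_n-\Theta_k|+|f_n(\Phi_n)-f_k(\Phi_k)|\big).
\end{align*}
Subtracting the equations \eqref{dirac} gives $d(r)\le L\int_0^r(d+e)$, with $L$ independent of $n$ and $k$. The function $e$ is uniformly bounded, and for each $r>0$ it tends to zero as $n,k\to\infty$. By Gronwall's inequality, $a_n$ and $b_n$ converge uniformly on $\Delta$. We may thus pass to the limit in the integral equations, and we obtain a solution of \eqref{dirac}--\eqref{bdata} with force $f=J$.

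Let $\theta$ be the function that Proposition \ref{propwave} associates with this solution. By \eqref{holder} and \eqref{unifE}, the functions $\theta_n$ are equicontinuous. Since $\theta_n(\Phi_n(P))=\Theta_n(P)\to\theta(\Phi(P))$ and $\Phi$ is onto, $\theta_n\to\theta$ locally uniformly. So $\partial_t\theta_n\rightharpoonup\theta_t$ in $L^2(\Omega_T)$. The flux is a continuous affine function of $\theta_t$, hence weakly continuous. Therefore \emph{$J$ is the flux of $\theta$}.

\subsection{Energy estimate and end of the proof of Theorem \ref{main}}
Define $u$ and $v$ from $\theta$ by \eqref{uvJ}. Then $v_t=J=f$, so \eqref{weak} gives the integral identity in Definition \ref{def}. Add \eqref{waveE} and \eqref{heatE}. The terms $J\theta_t$ cancel, and we get
\[
2\cE(t)+2\iint_{\Omega_t}\big(\theta_t^2+J^2\big)\le2\cE(0)\qquad\text{for every }t,
\]
which is (i). Statement (ii) now follows from \eqref{holder}. The initial conditions for $\theta$ and $\theta_t$ are part of Proposition \ref{propwave}.

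By Lemma \ref{lemJ}, $J$ belongs to $L^\infty(\Omega_T)$ and to $L^\infty(0,T;L^2)$. Hence $u_x=J-\theta_t\in L^\infty(0,T;L^2)$. Since $u\in C([0,T];L^2)$, the norm $\|u(t)\|_{H^1}$ is bounded for all $t\in[0,T]$, which gives (iii). By \eqref{agmon}, $u$ is bounded and continuous on $\Omega_T$. So $u(\cdot,0)=u_0$ and $v_x=u$ hold pointwise. The remaining requirements of Definition \ref{def} were verified in Section \ref{flux}. \qed

\section{Singularity formation}\label{blowup}

We prove Theorem \ref{sing}. The argument is the Riccati comparison of \cite{GHZ,CHL}, carried out in the variables $a,b$. In this section the constants may depend on $c,\theta^*,\varphi$ and $C_2$, but not on $\e$, and we work in the part of $Q$ where $t\le1$.

\smallskip
\noindent\emph{Step 1. Small quantities.}
The data satisfy
\[
R_0=\e\varphi'(x/\e),\qquad S_0=(\e-2c(\theta_0))\varphi'(x/\e),\qquad
\cE(0)+\|J_0\|_{L^\infty}\le C\e .
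\]
By \eqref{unifJ} and \eqref{holder}, $|J|+|\theta-\theta^*|\le C\sqrt\e$ on $\Omega_1$. By \eqref{psi} with $\psi\equiv1$ and Theorem \ref{main}(i), $\intv b_2^2\,dY\le C\e$. Also $\intv b_1^2\,dY=t(P)\le1$.

The data \eqref{bdata} are continuous. Hence so are the Picard iterates, the functions $a_n,b_n$, and their limits $a,b$. The equation for $a$ is linear and homogeneous in $a$, so $a$ never vanishes. The same holds for $b$.

\smallskip
\noindent\emph{Step 2. $R$ stays small.}
On a vertical line, as long as $a_1>0$, the quotient $R=a_2/a_1$ satisfies
\[
R_Y=\kappa(R^2b_1^2-b_2^2)-\tfrac12(Rb_1^2+b_1b_2)-Jb_1^2 .
\]
While $|R|\le1$, Step 1 and Gronwall's inequality give $|R|\le C\sqrt\e$. Since $a\ne0$, the component $a_1$ cannot reach zero while $R$ is bounded. So for small $\e$ we have $a_1>0$ and $|R|\le C\sqrt\e$ throughout.

\smallskip
\noindent\emph{Step 3. $S$ blows up.}
Since $t_X=a_1^2>0$, we can use $t$ as the parameter on horizontal lines, each of which reaches $t=1$ by \eqref{cone}. As long as $b_1>0$,
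\[
\frac{dS}{dt}=\big(\kappa^*+O(\sqrt\e)\big)S^2-\frac S2+O(\sqrt\e),\qquad \kappa^*=\kappa(\theta^*)>0 .
\]
Thus $S\ge\min(\inf S_0,-1)$. On lines starting at $|x|\ge\e$ we have $S_0=0$, so $S$ stays small and $b_1$ has no zero.

On the line $Y=0$, the function $z=\kappa^*S$ starts at $-\frac12c'(\theta^*)\varphi'(0)+O(\e)>8$ and satisfies $z'\ge z^2/2$. So $b_1$ vanishes on this line at some time $t\le1/4$. The zeros of $b_1$ therefore form a nonempty compact set. Choose a zero $P_*$ with least $t$, and put $(x_*,t_*)=\Phi(P_*)$. Then $0<t_*\le1/4$.

\smallskip
\noindent\emph{Step 4. Conclusion.}
Since $a_1>0$, Step 2 of the proof of Proposition \ref{propwave} shows that a fibre of $\Phi$ with more than one point consists of zeros of $b_1$. So the proper map $\Phi$ is a homeomorphism from $\{t<t_*\}$ onto $\R\times[0,t_*)$. By \eqref{RS} and Lemma \ref{lemJ}, the functions $\theta_t$, $\theta_x$ and $u_x=J-\theta_t$ are continuous there.

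Also, $b_1=0$ on the whole fibre over $(x_*,t_*)$. By properness, $b_1\to0$ as $(x,t)\to(x_*,t_*^-)$, while $|b|$ stays away from zero. Hence $|S|\to\infty$, and the lower bound in Step 3 gives $S\to+\infty$. Since $R$ and $J$ are bounded, \eqref{RS} gives the three limits in Theorem \ref{sing}. \qed

\end{document}
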